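\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dc}{\widehat{\mathcal{D}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fix}{\mathbf{Fix}}
\newcommand{\Frob}{\mathbf{Frob}}
\newcommand{\TD}{\mathbf{TD}}
\newcommand{\perf}{\mathrm{perf}}
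\newcommand{\lax}{\mathrm{lax}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Rlim}{Rlim}

\title[Fixed points of d\'ecalage]{Fixed points of the d\'ecalage operator in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt, Lurie and Mathew identified the $p$-complete fixed points of the operator $L\eta_p$ with strict Dieudonn\'e complexes. We solve the same fixed point problem over every perfect prism, for arbitrary unbounded complexes.

A fixed point is shown to consist of a strict Dieudonn\'e tower and an almost complex with invertible Frobenius, glued along an almost isomorphism of towers. The second ingredient disappears in characteristic $p$. As part of the proof, we show that the functor $L\eta_\mu$ used to define $A\Omega$ is an equivalence from Frobenius-equivariant almost complexes to almost fixed points.
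\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Fixed Point Problem}

Let $k$ be a perfect ring of characteristic $p$, and let $K$ be the crystalline cochain complex of a smooth $k$-algebra. By a theorem of Berthelot and Ogus \cite{BO}, the Frobenius induces an isomorphism $K\simeq\varphi_*L\eta_pK$. Bhatt, Lurie and Mathew found all solutions of this equation. Their answer accounts for the existence of the de~Rham--Witt complex.

\begin{theorem}[{\cite[Theorems 7.3.4 and 7.4.7, Example 7.6.5]{BLM}}]\label{blm}
The $\infty$-category of $p$-complete objects $K\in\D(W(k))$ equipped with an isomorphism $K\simeq\varphi_*L\eta_pK$ is equivalent to the ordinary category of strict Dieudonn\'e complexes over $W(k)$, or equivalently of strict Dieudonn\'e towers.
\end{theorem}

The same equation appears in integral $p$-adic Hodge theory. Let $(A,(\xi))$ be a perfect prism, so that $A/\xi$ is a perfectoid ring and $A=A_{\inf}(A/\xi)$. Put
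\[ \txi=\varphi(\xi),\qquad T=\varphi_*L\eta_{\txi}. \]
Write $\Fix$ for the $\infty$-category of $(p,\xi)$-complete objects $K\in\D(A)$ equipped with an isomorphism $K\simeq TK$. It contains the complexes $A\Omega$ of \cite{BMS} and, more generally, the Frobenius-twisted prismatic cohomology of every $p$-completely smooth $A/\xi$-algebra \cite[Theorem 15.3]{BS}. Theorem~\ref{blm} describes $\Fix$ when $\xi=p$. In this paper we describe it for every $\xi$.

\subsection{Overview of the Results}

The groups $\HH^*(K/\varphi(\xi)\cdots\varphi^r(\xi))$ of a fixed point $K$ form a tower of cochain complexes $\W(K)$ with operators $F$ and $V$. It belongs to an ordinary category $\TD$ of \emph{complete strict Dieudonn\'e towers} (Definition~\ref{towerdef}). In mixed characteristic, $\W(K)$ need not determine $K$, even up to isomorphism (Example~\ref{nonsplit}).

We express the missing information using almost mathematics. Let $\varpi\in A/p$ be the image of $\xi$, and let $\m\subseteq A$ be the ideal generated by the elements $[\varpi^{1/p^r}]$. Let $\D^a$ and $\TD^a$ be obtained from the complete derived $\infty$-category and from $\TD$ by inverting the almost isomorphisms with respect to $\m$. Let $\Frob^a$ be the stable $\infty$-category of objects $E\in\D^a$ equipped with an isomorphism $E\simeq\varphi_*E$. Its definition involves no d\'ecalage. To each $E\in\Frob^a$ we attach a tower $\W_E\in\TD^a$.

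\begin{theorem}\label{main}
For every perfect prism $(A,(\xi))$, there is an equivalence
\[ \Fix\ \simeq\ \TD\times_{\TD^a}\Frob^a. \]
That is, a fixed point amounts to a tower $X\in\TD$, an object $E\in\Frob^a$, and an almost isomorphism between $X$ and $\W_E$.
\end{theorem}

No boundedness, flatness or finiteness is required of the complexes, and $A/\xi$ may have $p$-torsion. If $\xi=p$, then $\m=0$ and both almost categories vanish, leaving Theorem~\ref{blm}.

Theorem~\ref{main} combines two statements about the $\infty$-category $\Fix^a$ of fixed points of $T$ on $\D^a$.

\begin{theorem}[See \S\ref{sec:glue}]\label{glue}
The following square of $\infty$-categories is a pullback:
\[ \xymatrix{ \Fix \ar[r]^{\W}\ar[d] & \TD\ar[d]\\ \Fix^a\ar[r]^{\W} & \TD^a. } \]
\end{theorem}

\begin{theorem}[See \S\ref{sec:almost}]\label{generic}
There is an equivalence $L\eta_\infty\colon\Frob^a\to\Fix^a$. On objects concentrated in positive degrees, its inverse is the completed colimit along Frobenius.

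Suppose moreover that $\mu\in A$ is a nonzerodivisor with $\varphi(\mu)=\txi\mu$, whose image in $A/p$ divides a power of $\varpi$. Then $L\eta_\mu\colon\Frob^a\to\Fix^a$ is such an equivalence.
\end{theorem}

We obtain Theorem~\ref{main} by setting $\W_E=\W(L\eta_\infty E)$; Remark~\ref{formula} makes this tower explicit. The element $\mu=[\underline\epsilon]-1$ of \cite{BMS} satisfies the hypotheses above. So although $L\eta_\mu$ kills torsion, it loses no almost information once the Frobenius is retained. One consequence is that $A\Omega$ is the final object among all fixed points with the given pro-\'etale cohomology (Example~\ref{aomega}).

\begin{remark}[Earlier work]
The definitions in \S\ref{sec:dieu} and the divisibility argument in Lemma~\ref{faithful} are adapted from \cite{BLM}. Logarithmic and unit-root variants of that theory, in characteristic $p$, are due to Yao \cite{Yao} and Fernando \cite{Fer}. The construction of $\W(K)$ goes back to Katz and Illusie--Raynaud \cite[\S III.1.5]{IR}. Over $A_{\inf}$ it appears in \cite[\S11]{BMS}, where the tower of $A\Omega$ is compared with the relative de~Rham--Witt complex of Langer and Zink; see also \cite{Mol}. The three-term complex of \S\ref{sec:raynaud} comes from the work of Illusie--Raynaud and Ekedahl \cite{IR,Eke} on the Raynaud ring.

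The closest precedents for Theorem~\ref{generic} are the descriptions of $p$-adic nearby cycles through the Frobenius on $A\Omega$ in \cite[Theorem 10.1]{BMS2} and \cite{Mor}. In our language, these concern maps from objects of rank one to $A\Omega$. Ekedahl's equivalence between Raynaud complexes and $F$-gauges has recently been enhanced over a perfect field \cite{Zha}, and extended to $\Z_p$ using a graded $E_1$-algebra \cite{Abs}. Our proofs do not use $F$-gauges.
\end{remark}

\begin{remark}[Scope]
The fixed points of $T$ over Breuil--Kisin, $q$-de~Rham and crystalline prisms reduce to the perfect case (Proposition~\ref{imperfect}). For imperfect prisms there is also a different equation, $\varphi^*K\simeq L\eta K$. The analogue of Theorem~\ref{main} fails for it (Warning~\ref{linear}), and we do not classify its solutions. We do not discuss tensor products.
\end{remark}

\subsection{Notation and Prerequisites}

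We fix a perfect prism $(A,(\xi))$. By \cite[\S3]{BS}, the ring $S=A/p$ is perfect and $\varpi$-adically complete, $A=W(S)$, and $\xi$ is a nonzerodivisor of the form $[\varpi]+p\cdot(\text{unit})$. For $r\geq0$, set
\[ a_r=\varphi^{-r}(\xi),\qquad \xi_r=a_0\cdots a_{r-1},\qquad \txi_r=\varphi^r(\xi_r)=\varphi(\xi)\cdots\varphi^r(\xi). \]
In $A/\m$, each $\varphi^n(\xi)$ is a unit multiple of $p$.

\emph{Complete} means derived $(p,\xi)$-complete. We write $\Dc(A)$ for the complete objects of $\D(A)$, and $\widehat K$ for the completion of $K$. A complex is complete exactly when its cohomology modules are. Complete modules are closed under kernels, cokernels and extensions. For $K\in\D(A)$, the symbol $K/f$ denotes the cone of $f$.

A \emph{lax fixed point} of an endofunctor $T$ is a map $\alpha\colon K\to TK$. It is a \emph{fixed point} if $\alpha$ is invertible. Colimits of lax fixed points are computed on underlying objects. If $(K',\alpha')$ is a fixed point, then the space $\Map_\lax(K,K')$ of morphisms is the equalizer of the identity and
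\begin{equation}\label{Phi}
\Phi\colon\Map(K,K')\to\Map(K,K'),\qquad \Phi(f)=\alpha'^{-1}\circ T(f)\circ\alpha .
\end{equation}
See \cite[Proposition II.1.5]{NS} for both facts. We also use their duals, for maps $TK\to K$.

\section{Dieudonn\'e Complexes over a Perfect Prism}\label{sec:dieu}

This section represents fixed points by cochain complexes, constructs their towers, and sets up the square of Theorem~\ref{glue}.

\subsection{Saturated Complexes}

Call a complex of $A$-modules \emph{admissible} if $\varphi^n(\xi)$ acts injectively on it for every $n\in\Z$. For an $f$-torsion-free complex $M$, put
\[ (\eta_fM)^n=\{x\in f^nM^n: dx\in f^{n+1}M^{n+1}\}. \]
We use the following properties from \cite[\S6]{BMS}.
\begin{itemize}
\item[$(\eta1)$] Multiplication by $f^n$ induces $\HH^n(M)/\HH^n(M)[f]\simeq\HH^n(\eta_fM)$.
\item[$(\eta2)$] One has $\eta_f\eta_g=\eta_{fg}$. The functor $\eta_f$ commutes with filtered colimits, and hence with tensoring by a flat module.
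\item[$(\eta3)$] The map $f^nx\mapsto[x]$ is a quasi-isomorphism from $(\eta_fM)/f$ to $\HH^*(M/f)$ with its Bockstein differential.
\end{itemize}
The endofunctor $T=\varphi_*\eta_{\txi}$ of admissible complexes therefore descends to $\D(A)$ and preserves $\Dc(A)$.

\begin{lemma}\label{completion}
Let $K\in\D(A)$, and suppose that $K/\txi$ is complete. Then $T\widehat K$ is the completion of $TK$. In particular, a fixed point structure on $K$ extends uniquely to $\widehat K$.
\end{lemma}

\begin{proof}
The map $K\to\widehat K$ is an isomorphism modulo $\txi$. By $(\eta3)$, the map $TK\to T\widehat K$ is an isomorphism modulo $\xi$. Its target is complete.
\end{proof}

\begin{definition}
A \emph{Dieudonn\'e complex} is an admissible complex $M$ with a $\varphi$-linear graded endomorphism $F$ satisfying $dF=\txi Fd$. Equivalently, it carries a chain map $\alpha\colon M\to TM$, given by $\txi^nF$ in degree $n$. It is \emph{saturated} if $\alpha$ is bijective, that is, if $F$ maps $M$ bijectively onto $\{x:dx\in\txi M\}$.
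\end{definition}

The colimit $\Sat(M)$ of $M\to TM\to T^2M\to\cdots$ is saturated. If $\alpha$ is a quasi-isomorphism, so is $M\to\Sat(M)$.

A saturated complex has a unique operator $V$ with $FV=\txi$. It is $\varphi^{-1}$-linear. Cancelling $F$ or $\txi$ gives the remaining identities in the list
\begin{equation}\label{relations}
FV=\txi,\quad VF=\xi,\quad FdV=d,\quad dF=\txi Fd,\quad Vd=\xi dV.
\end{equation}
We write $\Fil^rM=V^rM+dV^rM$.

\begin{lemma}\label{cartier}
If $M$ is saturated, then $F^r$ induces a bijection from $M/\Fil^rM$ to $\HH^*(M/\txi_r)$. Moreover, the projection $M/\xi_r\to M/\Fil^rM$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We have $dF^r=\txi_rF^rd$. Conversely, suppose $dx=\txi_ry$ with $r\geq1$. Then $dy=0$, so $x=Fx'$ and $y=Fy'$ for some $x',y'$. It follows that $dx'=\txi_{r-1}y'$. By induction, $F^r$ is a bijection onto $\{x:dx\in\txi_rM\}$. It carries $\Fil^rM$ onto $\txi_rM+dM$, which proves the first claim. For the second, apply $(\eta3)$ to the isomorphism $M\simeq\varphi^r_*\eta_{\txi_r}M$.
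\end{proof}

\begin{lemma}\label{strictify}
Let $M$ be a Dieudonn\'e complex, $K$ a fixed point in $\D(A)$, and $M\to K$ a morphism of lax fixed points. Then there is a map of Dieudonn\'e complexes $M\to N$, with $N$ saturated, and an isomorphism $N\simeq K$ of fixed points under $M$. In particular, every fixed point is represented by a saturated complex.
\end{lemma}

\begin{proof}
The projective model structure on complexes is left proper, so complexes under $M$ present $\D(A)_{M/}$. Represent $M\to K$ by a cofibration $j\colon M\to N_0$. Its cokernel has projective terms, so $N_0$ is admissible.

The remaining structure is an isomorphism $N_0\to TN_0$ in $\D(A)_{M/}$, where $M$ maps to $TN_0$ by $T(j)\alpha$. Since $N_0$ is cofibrant under $M$ and every object is fibrant, it is represented by a chain map under $M$. Take $N=\Sat(N_0)$. The last assertion is the case $M=0$.
\end{proof}

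\subsection{Strict Dieudonn\'e Towers}

\begin{definition}\label{towerdef}
A \emph{Dieudonn\'e tower} is a sequence of complexes of $A$-modules
\[ \cdots\xrightarrow{R}X_2\xrightarrow{R}X_1\xrightarrow{R}X_0=0 \]
with $\varphi$-linear graded maps $F\colon X_{r+1}\to X_r$ and $\varphi^{-1}$-linear graded maps $V\colon X_r\to X_{r+1}$ which commute with $R$ and satisfy \eqref{relations}. It is \emph{strict} if the following conditions hold.
\begin{itemize}
\item[(S1)] For $r\geq0$, the map $R\colon X_{r+1}\to X_r$ is surjective with kernel $X_{r+1}[a_r]$.
\item[(S2)] For $r\geq1$ and $n\in\Z$, the following sequence is exact:
\[ 0\to X_1^{n-1}\xrightarrow{c_r}X_{r+1}^{n-1}\xrightarrow{(F,-Fd)}X_r^{n-1}\oplus X_r^n\xrightarrow{dV+V}X_{r+1}^n\xrightarrow{R^r}X_1^n\to0. \]
\end{itemize}
Here the first map lifts an element to $X_{r+1}$ and multiplies it by $c_r=a_1\cdots a_r$. It is well defined and injective, because (S1) gives $\ker(R^r)=X_{r+1}[c_r]$. A strict tower is \emph{complete} if each $X_1^n$ is complete. We let $\TD$ denote the category of complete strict towers.
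\end{definition}

\begin{lemma}\label{levelone}
A morphism of strict towers which is bijective at level one is an isomorphism.
\end{lemma}

\begin{proof}
Assume it is bijective at level $r$. The first three terms of (S2) give injectivity at level $r+1$, and the last three give surjectivity.
\end{proof}

\begin{construction}\label{W}
Let $(K,\alpha)$ be a fixed point in $\D(A)$. Put
\[ \W_r^n(K)=\varphi_*^r\HH^n(K/\txi_r), \]
with the Bockstein differential. Let $F$ be induced by reduction modulo $\txi_r$, and $V$ by multiplication by $\varphi^{r+1}(\xi)$. Let $R$ be the composite
\[ \HH^n(K/\txi_{r+1})\xrightarrow{[x]\mapsto[\txi^nx]}\HH^n(TK/\txi_r)\xrightarrow{\alpha^{-1}}\HH^n(K/\txi_r), \]
where the first map is computed on any admissible representative. All of these maps are functorial in $(K,\alpha)$.

If $K$ is represented by a saturated complex $M$, then Lemma~\ref{cartier} identifies $\W_r(K)$ with $M/\Fil^rM$. Under this identification, $R$ is the projection and $d$, $F$, $V$ are induced by the operators of $M$.
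\end{construction}

\begin{proposition}
For every fixed point $K$, the tower $\W(K)$ is strict. It is complete if and only if $K/\txi$ is complete, and in that case $\W(K)\simeq\W(\widehat K)$.
\end{proposition}

\begin{proof}
Represent $K$ by a saturated complex $M$. The identity $a_rV^r=V^{r+1}F$ shows that $a_r\Fil^r\subseteq\Fil^{r+1}$. Conversely, suppose $a_rx\in\Fil^{r+1}$. Applying $F^{r+1}$, we can write
\[ \txi F^{r+1}x=\txi_{r+1}y+dz. \]
This equation and its differential show that $dz$ and $dy$ are divisible by $\txi$. Write $y=Fy'$ and $z=Fz'$. Cancelling $\txi F$ gives $F^rx=\txi_ry'+dz'$, so $x\in\Fil^r$. This proves (S1).

The sequence (S2) is a complex, because $\varphi(c_r)=\xi_r$ and $dVF=VFd$. It is visibly exact at the last two terms. An element of the kernel of $dV+V$ can be represented by $(y,z)$ with $dVy+Vz=0$ in $M$, after changing $y$ and $z$ by elements of $V^rM$. Applying $F$ gives $dy=-\txi z$. Hence $(y,z)=(Fx,-Fdx)$ for some $x$.

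Next suppose that $Fx$ and $Fdx$ lie in $\Fil^r$. Write
\[ F^{r+1}x=\txi_ry+dz,\qquad F^{r+1}dx=\txi_ry'+dz'. \]
Differentiating the first equation gives $d(y-\varphi^{r+1}(\xi)z')=\txi_{r+1}y'$. So $y-\varphi^{r+1}(\xi)z'=F^{r+1}x'$ for some $x'$. Since $\varphi^{r+1}(c_r)=\txi_r$, we obtain
\[ F^{r+1}(x-c_rx')=\txi_{r+1}z'+dz. \]
Thus $x\equiv c_rx'$ modulo $\Fil^{r+1}$, which finishes (S2).

The last sentence of the proposition follows from the definition of $\W_1$ and Lemmas~\ref{completion} and~\ref{levelone}.
\end{proof}

\subsection{Almost Fixed Points}

Set $\epsilon=[\varpi^{1-1/p}]$ and $\epsilon_r=\varphi^{-r}(\epsilon)$. Since $S$ is reduced, Teichm\"uller expansions show that all positive fractional powers of $[\varpi]$ have the same annihilator. Consequently
\begin{equation}\label{mcolim}
\m=\varinjlim(A\xrightarrow{\epsilon_0}A\xrightarrow{\epsilon_1}\cdots).
\end{equation}
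So $\m$ is flat, and $\m^2=\m=\varphi(\m)$. A module is \emph{almost zero} if $\m$ kills it, and a complex is almost zero if its cohomology is. Put $N_*=\Hom(\m,N)$. The functors $\m\otimes-$ and $(-)_*$ on modules invert almost isomorphisms and commute with $\varphi_*$.

Call $Z\in\D(A)$ \emph{local} if $Z\simeq\RHom(\m,Z)$. In that case $\RHom(C,Z)=0$ for every almost zero $C$.

\begin{lemma}\label{local}
Let $Z$ be derived $\xi$-complete, and put
\[ J(Z)=\Rlim(Z\xleftarrow{a_0}Z\xleftarrow{a_1}\cdots). \]
Then $J(Z)$ is local. It vanishes if $Z$ is almost zero.
\end{lemma}

\begin{proof}
Modulo $\m$, each $a_r$ is a unit multiple of $\xi$. So $J$ kills almost zero derived $\xi$-complete modules, and hence such complexes. Apply this to $\RHom(A/\m,Z)$ to see that $J(Z)$ is local.
\end{proof}

For $K\in\Dc(A)$, let $K_!$ be the completion of $\m\otimes K$. The localization $\Dc(A)\to\D^a$ has the fully faithful left adjoint $(-)_!$ and right adjoint $\RHom(\m,-)$. It therefore preserves limits and colimits. By $(\eta1)$, the operator $T$ descends to $\D^a$.

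The complex $\m\otimes K/\txi$ is already complete, because the cone of its map to $K/\txi$ has cohomology killed by $\m+(\txi)=\m+(p)$. Lemma~\ref{completion} and $(\eta2)$ give $T(K_!)\simeq(TK)_!$. Hence $(-)_!$ induces a fully faithful left adjoint of $\Fix\to\Fix^a$, and
\[ \W(K_!)\simeq\m\otimes\W(K)\qquad\text{for }K\in\Fix. \]
For the same reason, $\m\otimes-$ preserves $\TD$. Morphisms from $X$ to $Y$ in $\TD^a$ are morphisms $\m\otimes X\to Y$ in $\TD$. The functor $K\mapsto\W(K_!)$ thus supplies the bottom row of the square in Theorem~\ref{glue}.

\section{Gluing along Towers}\label{sec:glue}

Here we prove Theorem~\ref{glue}. The main point is that the tower of a saturated complex can be replaced by any almost isomorphic strict tower.

\begin{proposition}\label{extend}
Let $M$ be a saturated complex, $X$ a strict tower, and $\W(M)\to X$ an almost isomorphism. Then there is a map of saturated complexes $M\to G(M,X)$ and an isomorphism $\W(G(M,X))\simeq X$ under $\W(M)$. Both are functorial in the given data.
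\end{proposition}

\subsection{Raynaud Modules}\label{sec:raynaud}

A \emph{Raynaud module} is a complex $N$ of $A$-modules with semilinear graded operators $F$ and $V$ satisfying \eqref{relations}. Examples are saturated complexes and the limits $X_\infty=\varprojlim X_r$ of towers. If $N$ is a Raynaud module, so is $N_*$. For each $n$, define a complex of $A$-modules in degrees $-2,-1,0$ by
\[ \K^n(N)=\Big(N^{n-1}\xrightarrow{(F,-Fd)}\varphi_*N^{n-1}\oplus\varphi_*N^n\xrightarrow{dV+V}N^n\Big). \]

\begin{lemma}\label{three}
If $M$ is saturated, then $\K^n(M)\to\W_1^n(M)$ is a quasi-isomorphism. If $X$ is a strict tower, then the fiber of $\K^n(X_\infty)\to X_1^n$ is naturally $J(X_1^{n-1})[2]$.
\end{lemma}

\begin{proof}
In a saturated complex, $F$ is injective, and $dVy+Vz=0$ implies $dy=-\txi z$. This gives the first claim.

Since $R$ is surjective, $\K^n(X_\infty)$ is the derived limit over $r$ of the three middle terms of (S2). These complexes have $\HH^0=X_1^n$, $\HH^{-1}=0$ and $\HH^{-2}=X_1^{n-1}$. As $c_{r+1}=a_{r+1}c_r$, the transition map on $\HH^{-2}$ is multiplication by $a_{r+1}$.
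\end{proof}

In mixed characteristic, $X_\infty$ need not be saturated. So $V$-adic completion is not available, and we use the following substitute.

\begin{lemma}\label{plus}
Every saturated complex $M$ admits a functorial quasi-isomorphism of saturated complexes $M\to M^+$ with the following property. For $e\in\{1,\epsilon\}$ and every sequence $x_0,x_1,\ldots$ in $(M^+)^n$, the equations
\begin{equation}\label{system}
y_r=x_r+eVy_{r+1}\qquad(r\geq0)
\end{equation}
have a solution in $(M^+)^n$.
\end{lemma}

\begin{proof}
For every choice of $n$, $e$ and a sequence $(x_r)$ in $M^n$, adjoin to $M$ free $A$-module generators $y_r$ and $dy_r$ for $r\geq0$. Extend $F$ by
\[ Fy_r=Fx_r+\varphi(e)\txi\,y_{r+1},\qquad Fdy_r=Fdx_r+\varphi(e)\,dy_{r+1}. \]
The relation $dF=\txi Fd$ still holds, so we obtain a Dieudonn\'e complex $M_1$. It is the sum of $M$ and an acyclic complex. Therefore $M_1\to TM_1$ is a quasi-isomorphism, and so is $M\to\Sat(M_1)$. The equations \eqref{system} hold in $\Sat(M_1)$, because they hold after applying the injective map $F$.

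Iterate this functor $\omega_1$ times, taking colimits at limit ordinals. Every sequence in the resulting complex $M^+$ comes from a countable stage.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extend}]
Replace $M$ by $M^+$ and put $Y=\W(M)$. The almost isomorphism $Y\to X$ identifies $(Y_\infty)_*$ with $(X_\infty)_*$. Define a Raynaud module
\[ G=G(M,X)=M_*\times_{(X_\infty)_*}X_\infty. \]
It receives a natural map from $M$. We check the required properties in three steps.

\emph{Step 1: $G\to X_\infty$ is surjective.} The maps $dV^r+V^r$ from $M^{n-1}\oplus M^n$ to $\Fil^rM^n$ are surjective. They intertwine $V$ with the inclusion $\Fil^{r+1}\subseteq\Fil^r$, and $\epsilon V$ with $\epsilon_r$ times this inclusion. By Lemma~\ref{plus}, the system $\{\Fil^rM^n\}$ has vanishing $\varprojlim^1$ for either choice of transition maps.

Put $I=\bigcap_r\Fil^rM$. The first vanishing shows that $M\to Y_\infty$ is surjective and that $I^n=\Rlim\Fil^rM^n$. By \eqref{mcolim} and cofinality of the diagonal, $\RHom(\m,I^n)$ is the derived limit of the second system. Hence $\Ext^1(\m,I^n)=0$, and $M_*\to(Y_\infty)_*$ is surjective. We obtain a map of exact sequences of Raynaud modules
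\[ \xymatrix{0\ar[r]&I\ar[r]\ar[d]&M\ar[r]\ar[d]&Y_\infty\ar[r]\ar[d]&0\\ 0\ar[r]&I_*\ar[r]&G\ar[r]&X_\infty\ar[r]&0.} \]

\emph{Step 2: $\K^n(G)\to X_1^n$ is a quasi-isomorphism.} Lemma~\ref{three} gives a map of fiber sequences
\[ \xymatrix{\K^n(I)\ar[r]\ar[d]&\fib(\K^n(M)\to Y_1^n)\ar[r]\ar[d]&J(Y_1^{n-1})[2]\ar[d]\\ \K^n(I_*)\ar[r]&\fib(\K^n(G)\to X_1^n)\ar[r]&J(X_1^{n-1})[2]} \]
whose upper middle term vanishes. The modules $X_1^{n-1}$ and $Y_1^{n-1}$ are killed by $\xi$. By Lemma~\ref{local}, the right vertical map is an isomorphism and $\K^n(I)$ is local. Step 1 gives $\K^n(I_*)=\RHom(\m,\K^n(I))$, so the left vertical map is an isomorphism too. Thus the lower middle term vanishes.

\emph{Step 3: $G$ is saturated, with tower $X$.} The complex $M_*$ is admissible. So an element of $G$ killed by some $\varphi^i(\xi)$ has the form $(0,x)$, where $x\in X_\infty$ is killed by $\m$ and by $\varphi^i(\xi)$. Then every $a_r$ kills $x$, and (S1) forces $x=0$. Thus $G$ is admissible, and $F$ is injective because $VF=\xi$.

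If $dy=\txi z$ in $G$, then $F(dVy-Vz)=0$, so $dVy-Vz=0$. Step 2 shows that $y\in FG$. Hence $G$ is saturated.

Since $X_0=0$, the projection $G\to X_r$ kills $\Fil^rG$. The resulting map $\W(G)\to X$ is bijective at level one by Step 2. It is an isomorphism by Lemma~\ref{levelone}.
\end{proof}

\subsection{The Proof of Theorem~\ref{glue}}

Write $\mathcal Q=\Fix^a\times_{\TD^a}\TD$. For $K,K'\in\Fix$, we have
\[ \Map_{\mathcal Q}(K,K')=\Map_\Fix(K_!,K')\times_{\Hom(\W K_!,\W K')}\Hom(\W K,\W K'). \]

\begin{lemma}\label{faithful}
Every nonempty fiber of $\Map_\Fix(K,K')\to\Map_{\mathcal Q}(K,K')$ is contractible.
\end{lemma}

\begin{proof}
The categories and functors involved are additive, so it suffices to treat the fiber over zero. Represent $K$ by a saturated complex $M$. Let
\[ C=M\oplus(\m\otimes M)[1] \]
be the cone of $\m\otimes M\to M$. It is a Dieudonn\'e complex with $F(x,y)=(Fx,\txi Fy)$. The same formula applies to the cone of the identity of $\m\otimes M$, so $C$ is the cofiber in lax fixed points. The fiber in question consists of those components of $\Map_\lax(C,K')$ which induce the zero map $\W(K)\to\W(K')$.

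We first show that $\Map_\lax(C,K')$ is discrete and embeds into $\pi_0\Map(C,K')$. The natural map $(TC)[1]\to T(C[1])$ is represented by the inclusion
\[ (\eta_{\txi}C)[1]\subseteq\txi^{-1}(\eta_{\txi}C)[1]=\eta_{\txi}(C[1]). \]
After the twist by $\varphi_*$, it is $\xi$ times an isomorphism. So for $n\geq1$, the operator $\Phi$ of \eqref{Phi} acts on $\pi_n\Map(C,K')$ as $\xi$ times an additive map. This group is derived $p$-complete. It is killed by $\m$, since $C\simeq(A/\m)\otimes^LM$. Hence $1-\Phi$ has the form $1+p\Phi'$ with $\Phi'$ additive, and such a map is bijective \cite[Lemma 7.5.6]{BLM}. The claim follows from the long exact sequence for the fiber of $1-\Phi$.

Now let $f\in\Map_\lax(C,K')$ induce zero on towers. We must show that its underlying map in $\D(A)$ vanishes. By Lemma~\ref{strictify}, we may assume that $f=(g,h)\colon C\to N$ is a map of Dieudonn\'e complexes, with $N$ saturated. By assumption, $g$ takes values in $\bigcap_r\Fil^rN$. Compatibility with $F$ reads $Fh=\txi hF$, that is, $h=VhF$. So $h$ takes values in $\bigcap_rV^rN$. Therefore the composite
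\[ C\xrightarrow{f}N\longrightarrow\varprojlim N/\Fil^rN \]
is zero. By Lemma~\ref{cartier}, the fiber of the second map is $J(N)$, which is local by Lemma~\ref{local}. Since $C$ is almost zero, $f$ vanishes in $\D(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
We begin with essential surjectivity. An object of $\mathcal Q$ is given by $K_0\in\Fix$ with $(K_0)_!=K_0$, a tower $X\in\TD$, and an almost isomorphism $\W(K_0)\to X$. Represent $K_0$ by a saturated complex $M$, and let $K$ be the completion of $G(M,X)$. Then $K\in\Fix$ and $\W(K)=X$. The cone $Z$ of $K_0\to K$ is almost zero modulo $\txi$. So $Z_!=0$, and $K_0\to K$ is an almost isomorphism. Thus $K$ maps to the given object.

For full faithfulness, Lemma~\ref{faithful} leaves only surjectivity on components. Suppose we are given $f_0\colon K_!\to K'$ and $g\colon\W(K)\to\W(K')$ which agree on $\W(K_!)$. Using Lemma~\ref{strictify}, represent $K\leftarrow K_!\to K'$ by a diagram $M\leftarrow M_0\to N$ of saturated complexes. Proposition~\ref{extend} gives a diagram under $M_0$:
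\[ M\to G(M,\W M)\leftarrow G(M_0,\W M)\xrightarrow{(f_0,g)}G(N,\W N)\leftarrow N. \]
The labelled arrow induces $g$ on towers. The others induce identities, so they become isomorphisms after completion. We obtain a morphism $K\to K'$ which restricts to $f_0$ and induces $g$.
\end{proof}

\section{Inverting the D\'ecalage}\label{sec:almost}

We turn to Theorem~\ref{generic}. A fixed point satisfies $K\simeq L\eta_{\xi_r}\varphi_*^rK$ for all $r$. Modulo $p$, the element $\xi_r$ is $\varpi^{1+1/p+\cdots+1/p^{r-1}}$, and the exponents are bounded. This lets us pass to the limit in $r$ with bounded error. The Frobenius then removes the error.

\subsection{Isogenies}

For $b\in A$, call a map of modules (or of almost modules) a \emph{$b$-isomorphism} if $b\m$ kills its kernel and cokernel. The composite of a $b$-isomorphism and a $b'$-isomorphism is a $bb'$-isomorphism. If two of $f$, $g$, $gf$ are $b$-isomorphisms, the third is a $b^2$-isomorphism. By $(\eta1)$ we have $\HH^n(TK)\simeq\varphi_*(\txi\HH^n(K))$. Hence:
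\begin{equation}\label{shrink}
\HH^n(f)\text{ is a $b$-isomorphism}\ \Longrightarrow\ \HH^n(Tf)\text{ is a $\varphi^{-1}(b)$-isomorphism}.
\end{equation}
The same holds with $\varphi_*$ in place of $T$.

Call a sequence $(b_r)$ in $A$ \emph{negligible} if, for each $s$, the image of $b_r$ in $S$ divides $\varpi^{1/p^s}$ for all large $r$. Products of negligible sequences are negligible.

\begin{lemma}\label{nakayama}
Let $H$ be a complete module. If $H/pH$ is almost zero, so is $H$. This applies when $b_r\m H=0$ for a negligible sequence $(b_r)$.
\end{lemma}

\begin{proof}
The module $\m\otimes H$ is $p$-divisible. Its map to $H$ is therefore zero, since $\Hom(\Z[1/p],H)=0$.
\end{proof}

\begin{lemma}\label{nu}
There is an element $\nu\in\bigcap_r\xi_rA$ whose image in $S$ divides a power of $\varpi$.
\end{lemma}

\begin{proof}
We have $\HH^0(J(A))=\bigcap_r\xi_rA$. The complex $J(A)/p=J(S)$ is the derived limit of copies of $S$ along the maps $\varpi^{1/p^r}$. For $r\geq s$, put
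\[ t_{s,r}=\varpi^{2p^{-s}-(p^{-s}+\cdots+p^{-r+1})}. \]
The exponent is positive, and $t_{s,r}=\varpi^{1/p^r}t_{s,r+1}$. On the terms with $r\geq s$, multiplication by $\varpi^{2/p^s}$ thus factors through a constant tower: project to level $s$, then multiply by $t_{s,r}$. It follows that $\HH^1(J(S))$ is almost zero. By Lemma~\ref{nakayama}, so is $\HH^1(J(A))$.

The obstruction to lifting $(t_{0,r})_r\in\HH^0(J(S))$ lies in $\HH^1(J(A))$. So this class lifts after multiplication by $\varpi$. The lift is an element $\nu$ with image $\varpi^3$.
\end{proof}

Fix such a $\nu$, taking $\nu=\mu$ if an element $\mu$ as in Theorem~\ref{generic} is given. The sequence $\nu_r=\varphi^{-r}(\nu)$ is negligible, and $a_r\cdots a_s$ divides $\nu_r$ for all $s\geq r$.

\begin{definition}
A morphism $f$ in $\D^a$ is an \emph{isogeny} if each $\HH^n(f)$ is a $\nu^N$-isomorphism, for some $N$ depending on $n$.
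\end{definition}

\begin{lemma}\label{rigid}
Let $f$ be a morphism in $\Fix^a$ or in $\Frob^a$. If $\HH^n(f)$ is a $\nu^N$-isomorphism, then it is an almost isomorphism. In particular, an isogeny in either category is invertible.
\end{lemma}

\begin{proof}
The map $f$ is isomorphic to $T^rf$, or to $\varphi_*^rf$. By \eqref{shrink}, $\HH^n(f)$ is a $\nu_r^N$-isomorphism for every $r$. Lift $f$ to $\Dc(A)$ and apply Lemma~\ref{nakayama} to the kernel and cokernel.
\end{proof}

\subsection{Complexes in Positive Degrees}

The standard t-structure descends to $\D^a$. A superscript $\geq n$ will indicate the objects whose cohomology is almost zero in degrees below $n$.

For $M$ representing an object of $\D^{a,\geq1}$, consider the inclusions
\[ \eta_fM\supseteq M\cap\eta_fM\subseteq M. \]
The middle complex has the cohomology of $\eta_fM$ in positive degrees and that of $M$ in the other degrees. So the left inclusion is an almost quasi-isomorphism. We obtain a natural map $L\eta_fM\to M$, which is an $f^n$-isomorphism on $\HH^n$ for $n\geq1$. In particular, there is a natural transformation $\iota\colon T\to\varphi_*$ on $\D^{a,\geq1}$, which is a $\xi^n$-isomorphism on $\HH^n$.

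\begin{construction}\label{PQ}
For $(K,\alpha)\in\Fix^{a,\geq1}$, the \emph{Frobenius} of $K$ is the map $\iota\alpha\colon K\to\varphi_*K$. For $(E,\lambda)\in\Frob^{a,\geq1}$, put $\tau=\lambda^{-1}\iota\colon TE\to E$. Define objects of $\D^a$ by
\begin{align*}
K_\perf&=\varinjlim(K\to\varphi_*K\to\varphi_*^2K\to\cdots),\\
L\eta_\infty E&=\varprojlim(E\xleftarrow{\tau}TE\xleftarrow{T\tau}T^2E\leftarrow\cdots).
\end{align*}
Then $K_\perf$ is the universal object of $\Frob^a$ with a Frobenius-equivariant map from $K$ \cite[Construction 9.1.3]{BLM}. The maps $T^r\tau$ give a structure map $TL\eta_\infty E\to L\eta_\infty E$.
\end{construction}

\begin{lemma}\label{isog}
The maps $K\to K_\perf$ and $L\eta_\infty E\to E$ are isogenies. Moreover, $K_\perf\in\Frob^{a,\geq1}$ and $L\eta_\infty E\in\Fix^{a,\geq1}$.
\end{lemma}

\begin{proof}
The map $K\to\varphi_*^rK$ is a $\xi_r^n$-isomorphism on $\HH^n$, and hence a $\nu^n$-isomorphism. The same holds for the map to the uncompleted colimit. Completion is $A$-linear and has finite cohomological amplitude, so $K\to K_\perf$ is an isogeny. Lemma~\ref{rigid}, applied to $0\to K_\perf$ in degrees $\leq0$, shows that $K_\perf\in\Frob^{a,\geq1}$.

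Write $Q=L\eta_\infty E$. It lies in $\D^{a,\geq1}$, which is closed under limits. By \eqref{shrink}, the map $T^r\tau$ is an $a_r^n$-isomorphism on $\HH^n$. So $T^sE\to T^rE$ is a $\nu_r^n$-isomorphism on $\HH^n$ for all $s\geq r$. Apply the Milnor sequence to the fibers of these maps. It shows that the projection $\pi_r\colon Q\to T^rE$ is a $\nu_r^N$-isomorphism on $\HH^n$, with $N$ depending only on $n$. In particular, $\pi_0$ is an isogeny.

The structure map $\tau_Q\colon TQ\to Q$ satisfies $\pi_r\circ\tau_Q=T^r(\tau)\circ T(\pi_r)$. So $\HH^n(\tau_Q)$ is a $(\nu_r\nu_{r+1})^{N'}$-isomorphism for every $r$, with $N'$ independent of $r$. By Lemma~\ref{nakayama}, $\tau_Q$ is invertible.
\end{proof}

\begin{proposition}\label{positive}
The functors $K\mapsto K_\perf$ and $L\eta_\infty$ are inverse equivalences between $\Fix^{a,\geq1}$ and $\Frob^{a,\geq1}$.
\end{proposition}

\begin{proof}
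For an object $Z$ with a map $\tau\colon TZ\to Z$, let $H(K,Z)$ be the equalizer of the identity and $f\mapsto\tau\circ T(f)\circ\alpha$ on $\Map(K,Z)$. Naturality of $\iota$ identifies $H(K,E)$ with the space of Frobenius-equivariant maps $K\to E$. Thus
\[ H(K,E)\simeq\Map_{\Frob^a}(K_\perf,E). \]

Let $q\colon\Map(K,Z)\to\Map(K,TZ)$ send $f$ to $T(f)\alpha$, and let $q'$ in the other direction be composition with $\tau$. Then $H(K,Z)$ and $H(K,TZ)$ are the fixed point spaces of $q'q$ and $qq'$. Hence $q'$ induces an equivalence between them. Passing to the limit gives
\[ \Map_{\Fix^a}(K,L\eta_\infty E)\simeq\varprojlim H(K,T^rE)\simeq H(K,E). \]
So the two functors are adjoint.

The composite of the unit with $L\eta_\infty(K_\perf)\to K_\perf$ is the map $K\to K_\perf$. By Lemma~\ref{isog}, the unit is an isogeny. The counit is an isogeny for the dual reason. Both are invertible by Lemma~\ref{rigid}.
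\end{proof}

\subsection{The Proof of Theorem~\ref{generic}}

\begin{proof}
We first extend Proposition~\ref{positive} to bounded below objects. We have $\eta_f(M[-1])=f\cdot(\eta_fM)[-1]$. So $\Fix^a$ has an autoequivalence
\[ \Theta(K,\alpha)=(K[-1],\txi\alpha[-1]), \]
where $\alpha$ is viewed as a $\varphi$-linear map to $L\eta_{\txi}K$. In positive degrees, the Frobenius of $\Theta K$ is the tensor product of that of $K[-1]$ with $\txi\varphi\colon A\to A$. The perfection of $(A,\txi\varphi)$ is the completion of
\[ \Lambda=\varinjlim(A\xrightarrow{a_0}A\xrightarrow{a_1}\cdots)=\bigcup_r\xi_r^{-1}A. \]
Therefore $(\Theta K)_\perf\simeq\Theta'(K_\perf)$ naturally, where $\Theta'(E)=\Lambda\widehat\otimes E[-1]$.

Since $\nu$ kills $\Lambda/A$, the maps $E\to\Lambda\widehat\otimes E$ and $\RHom(\Lambda,E)\to E$ are isogenies. So are the unit and counit of the adjunction between $\Lambda\widehat\otimes-$ and $\RHom(\Lambda,-)$ on $\Frob^a$. By Lemma~\ref{rigid}, $\Lambda\widehat\otimes-$ is an autoequivalence. By the same lemma, $\HH^n(\Lambda\widehat\otimes E)$ is almost zero exactly when $\HH^n(E)$ is. Thus $\Theta'$ carries $\Frob^{a,\geq n}$ onto $\Frob^{a,\geq n+1}$.

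The bounded below parts of $\Fix^a$ and $\Frob^a$ are consequently the sequential colimits of $\Fix^{a,\geq1}$ along $\Theta$ and of $\Frob^{a,\geq1}$ along $\Theta'$. Proposition~\ref{positive} gives an equivalence between them which matches the subcategories with superscript $\geq n$, for every $n$.

Now we remove the bound. The t-structure on $\D^a$ is left complete, since products are t-exact and an object with almost zero cohomology vanishes \cite[Proposition 1.2.1.19]{HA}. By $(\eta1)$, the operator $T$ commutes with truncation. Hence
\[ \Fix^a\simeq\varprojlim_n\Fix^{a,\geq-n},\qquad \Frob^a\simeq\varprojlim_n\Frob^{a,\geq-n}. \]
The transition functors are left adjoint to the inclusions, so our equivalence respects them. Passing to the limit defines the equivalence $L\eta_\infty$.

Finally, suppose that $\mu$ is given. The identity
\[ TL\eta_\mu=\varphi_*L\eta_{\varphi(\mu)}=L\eta_\mu\varphi_* \]
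makes $L\eta_\mu$ a functor from $\Frob^a$ to $\Fix^a$. For $E\in\Frob^{a,\geq1}$, the natural map $L\eta_\mu E\to E$ is an isogeny. It commutes with the structure maps from $T$, since all these maps are induced by inclusions and by $\lambda$. It therefore lifts to a morphism $L\eta_\mu E\to L\eta_\infty E$ of fixed points. This lift is an isogeny, hence an isomorphism.

So $L\eta_\mu$ is an equivalence in positive degrees. It intertwines $[-1]$ with $\Theta$, because $\varphi(\mu)=\txi\mu$, and it commutes with truncation. The two preceding steps show that it is an equivalence on all of $\Frob^a$.
\end{proof}

\begin{remark}\label{formula}
For nonzerodivisors $f$ and $g$, the map $[x]\mapsto[f^nx]$ from $\HH^n(M/fg)$ to $\HH^n((\eta_fM)/g)$ is surjective. The class $[f^nx]$ vanishes exactly when $fx\in dM+fgM$. Take $f=\mu$ and $g=\txi_r$, so that $fg=\varphi^r(\mu)$. Using $E\simeq\varphi_*^rE$, we find that the tower in Theorem~\ref{main} has terms
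\[ (\W_E)_r^n\simeq\HH^n(E/\mu)\big/\HH^n(E/\mu)[\varphi^{-r}(\mu)]. \]
\end{remark}

\section{Complements and Examples}

We close with a mapping property for $A\Omega$, examples showing that towers alone do not suffice, and a discussion of imperfect prisms.

\subsection{A Universal Property of $A\Omega$}

Write $E(K)\in\Frob^a$ for the object attached to $K\in\Fix$ by Theorem~\ref{main}.

\begin{corollary}\label{final}
Let $K'\in\Fix$, and suppose that $\W_1(K')\to\W_1(K')_*$ is bijective. Then for every $K\in\Fix$,
\[ \Map_\Fix(K,K')\simeq\Map_{\Frob^a}(E(K),E(K')). \]
\end{corollary}

\begin{proof}
Put $X=\W(K')$. By Theorem~\ref{main}, it suffices to show that $X_r\simeq(X_r)_*$ for all $r$, because maps into $X$ are then the same in $\TD$ and in $\TD^a$. The condition $N\simeq N_*$ means that $\Hom(A/\m,N)$ and $\Ext^1(A/\m,N)$ vanish.

Assume it for $X_r$. By (S2), $X_{r+1}$ is an extension of a submodule $N\subseteq\varphi_*(X_r\oplus X_r)$ by $X_1$. So $\Hom(A/\m,X_{r+1})=0$. The quotient by $N$ embeds in $X_{r+1}$, and hence $\Ext^1(A/\m,N)=0$. It follows that $\Ext^1(A/\m,X_{r+1})=0$.
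\end{proof}

\begin{example}\label{aomega}
Let $C$ be a perfectoid field of characteristic zero containing all $p$-power roots of unity, and let $A=A_{\inf}(\mathcal O_C)$. Let $B$ be a small $p$-completely smooth $\mathcal O_C$-algebra with generic fiber $U$. By \cite[Theorem 9.4]{BMS},
\[ A\Omega_B\simeq L\eta_\mu E,\qquad E=\mathrm{R}\Gamma(U_{\text{pro\'et}},\mathbf A_{\inf}). \]
Thus $E(A\Omega_B)\simeq E$. The terms of $\W(A\Omega_B)$ are the continuous relative de~Rham--Witt groups of $B$ \cite[Theorem 11.1]{BMS}.

In particular, each $\W_1^n(A\Omega_B)$ is a finite projective $B$-module. It is therefore a summand of the $p$-completion $N$ of a free $\mathcal O_C$-module \cite[\S8]{BMS}. Inspecting coordinates gives $N_*=\{x\in N[1/p]:\m x\subseteq N\}=N$. By Corollary~\ref{final}, $A\Omega_B$ is final among the fixed points $K$ equipped with a map $E(K)\to E$.
\end{example}

\subsection{Failure of the Literal Analogue}

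\begin{corollary}
If $p\neq0$ in $A/\xi$, then there is no $n$ for which all mapping spaces of $\Fix$ are $n$-truncated.
\end{corollary}

\begin{proof}
We have $\varpi\neq0$, so $(A,\varphi)$ is a nonzero object of the stable $\infty$-category $\Frob^a$. This $\infty$-category embeds fully faithfully into $\Fix$ by $E\mapsto(L\eta_\infty E)_!$.
\end{proof}

Passing to homotopy categories does not repair the failure.

\begin{example}\label{nonsplit}
Let $S$ be the $t$-adic completion of $\F_p[t^{1/p^\infty}]$, and let $\xi=[t^{p-1}]+p$. Let $M$ be the complex $A\xrightarrow{p}A$ in degrees $0$ and $1$, with $F=\txi\varphi$ in degree $0$ and $F=\varphi$ in degree $1$. Both $M$ and $(A,\varphi)$ are saturated. Let $(K,\alpha)$ be their direct sum.

We have $\pi_0\Map(M,A)=S$, and the operator \eqref{Phi} acts on it by $\Phi(x)=t^{p-1}x^{1/p}$. Regard $c=t^p$ as a square-zero endomorphism of $K$. It acts as zero on $\HH^*(K/\txi_r)$, since $M/\txi_r$ and $A/\txi_r$ have cohomology in different degrees. By Construction~\ref{W}, the fixed points $(K,\alpha)$ and $(K,\alpha\circ(1+c))$ have the same tower.

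Suppose they were isomorphic, even as fixed points in the homotopy category. Then the projection of the second onto $\tau^{\geq1}K=M$ would have an equivariant section $(x,1)$, so that $x+c=\Phi(x)$. Writing $x=(ty)^p$ gives $y^p-y=-1$. This has no solution in the valued field $S[1/t]$, whose residue field is $\F_p$.
\end{example}

\subsection{Imperfect Prisms}

\begin{proposition}\label{imperfect}
Let $(A_0,(f))$ be a prism in which every $\varphi^n(f)$ is a nonzerodivisor. Let $A$ be its perfection, and take $\xi=\varphi^{-1}(f)\in A$. Then restriction of scalars identifies $\Fix$ with the $\infty$-category of $(p,f)$-complete fixed points of $\varphi_*L\eta_f$ on $\D(A_0)$.
\end{proposition}

\begin{proof}
Let $A_n$ be the $n$th term of $A_0\xrightarrow{\varphi}A_0\xrightarrow{\varphi}\cdots$. The ring $A$ is the derived completion of the colimit \cite[Lemma 3.9]{BS}. So $\Dc(A)\simeq\varprojlim\Dc(A_n)$ under restriction of scalars. These restriction functors commute, already on complexes, with $T$ and the operators $T_n=\varphi_*L\eta_{\varphi^n(f)}$. Hence $\Fix$ is the limit of the fixed point categories of the $T_n$.

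Put $H=L\eta_{\varphi^n(f)}$. Then $T_n=\varphi_*H$ and $T_{n+1}=H\varphi_*$. The transition functor $\varphi_*$ is therefore an equivalence on fixed points, with inverse induced by $H$.
\end{proof}

\begin{warning}\label{linear}
The equation $\varphi^*K\simeq L\eta_fK$ behaves differently. Take $A_0=\Z_p\langle t\rangle$ with $\varphi(t)=t^p$ and $f=p$. The almost categories vanish, so an analogue of Theorem~\ref{main} would make the solutions an ordinary category. However, $A_0$ and $A_0[-2]$ are solutions. The space of morphisms from the second to the first is the fiber of a self-map of $K(A_0,2)$ which induces $\varphi-p^2$ on $\pi_2$. Its fundamental group is $A_0/(\varphi-p^2)A_0$. This is nonzero, since $t$ is not a $p$th power modulo $p$.
\end{warning}

\end{document}
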